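\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\bdv}{\mathop{\overline{\mathrm{div}}}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathbb U}
\newcommand{\diff}{\mathrm d}
\newcommand{\bg}{{\bar g}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The mass--charge inequality for Einstein--Maxwell theory\\ in all dimensions}
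\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the inequality $\E\geq\sqrt{|P|^2+Q^2}$ between the energy, momentum and electric charge of asymptotically flat Einstein--Maxwell initial data in every dimension $n\geq4$, for any magnetic field which has a vector potential. Charged matter and trapped boundaries are allowed, and the data need not be maximal. The manifold is assumed to be spin when $n\geq8$. For $n=3$ the inequality is due to Gibbons and Hull, whose argument is obstructed in higher dimensions by a term $B\wedge B$ in the Weitzenb\"ock formula. Much as Fine and Ghosh do for the Seiberg--Witten equations, we let the Dirac operator depend on an auxiliary form and impose an elliptic system which controls the bad terms in the remainder. Here the form has degree one, and the system reduces to a single magnetic Jang equation.
\end{abstract}

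\tableofcontents

\section{Introduction}

Consider an initial data set $(M^n,g,K,E,B)$ for the Einstein--Maxwell equations. Here $g$ is a Riemannian metric, $K$ is a symmetric 2-tensor, the electric field $E$ is a vector field and the magnetic field $B$ is a closed 2-form. When $n=3$, Gibbons and Hull \cite{GH} showed in 1982 that the mass is at least the charge. In this article we extend their inequality to $n\geq4$.

First we set out our conventions. The manifold $M$ is connected and oriented, with compact, possibly empty, boundary. Outside a compact set it is diffeomorphic to the complement of a ball in $\R^n$. We extend $r=|x|$ to a smooth positive function on $M$, and write $O(r^{-a})$ for a quantity whose $j$th derivatives are bounded by multiples of $r^{-a-j}$ for all $j\geq0$. Put $\kappa=\frac{n-1}{n-2}$ and
\[
\mu=\tfrac12\big(R+(\tr K)^2-|K|^2\big),\qquad J=\dv K-\diff\tr K,\qquad \rho=\kappa\dv E,
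\]
where $R$ is the scalar curvature. The data are \emph{asymptotically flat} if $\mu,J,\rho$ are integrable and
\[
g-\delta=O(r^{-q}),\qquad K,E,B=O(r^{-q-1})
\]
for some $q>\frac{n-2}2$. For $n\geq4$ we can, and do, assume $1<q<n-2$. With $\omega$ the volume of the unit $(n-1)$-sphere, the energy, momentum and charge are
\begin{gather*}
\E=\frac1{2(n-1)\omega}\lim_{r\to\infty}\int_{S_r}(\partial_jg_{ij}-\partial_ig_{jj})\nu^i,\\
P_i=\frac1{(n-1)\omega}\lim_{r\to\infty}\int_{S_r}\big(K_{ij}-(\tr K)g_{ij}\big)\nu^j,\qquad
Q=\frac1{(n-2)\omega}\lim_{r\to\infty}\int_{S_r}\langle E,\nu\rangle .
\end{gather*}

For 2-forms we use the norm $|B|^2=\frac12B_{ij}B^{ij}$. The energy and momentum densities of the matter other than the Maxwell field are
\[
\mu_0=\mu-\tfrac\kappa2\big(|E|^2+|B|^2\big),\qquad J_0=J+\kappa B(E,\cdot).
\]
The \emph{charged dominant energy condition} is
\begin{equation}\label{DEC}
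\sigma:=\mu_0-\sqrt{|J_0|^2+\rho^2}\ \geq\ 0 .
\end{equation}
It holds in particular for solutions of the source-free Einstein--Maxwell constraints, which read $\mu_0=J_0=\rho=0$. Finally, let $\Sigma$ be a component of $\partial M$, let $\nu$ be the unit normal pointing into $M$, and let $H=\dv_\Sigma\nu$. We call $\Sigma$ \emph{trapped} if $H\leq\epsilon_\Sigma\tr_\Sigma K$ on $\Sigma$ for a fixed sign $\epsilon_\Sigma=\pm1$.

We now recall how the case $n=3$ works. Gibbons and Hull add the Clifford action of $E$ and $B$ to the spin connection in Witten's proof of the positive energy theorem \cite{Witten}. In the resulting Weitzenb\"ock formula, the derivatives of the fields appear only through $\dv E$ and $\diff B$, and the quadratic terms are exactly the Maxwell energy and momentum. The remainder is therefore non-negative by \eqref{DEC}.

For $n\geq4$ the same calculation leaves an extra term, a non-zero multiple of the Clifford action of $B\wedge B$. It has no sign, and in the source-free case there is no matter to absorb it. When $n=4$ it can be cancelled by changing the theory, adding the Chern--Simons term of supergravity to Maxwell's equations \cite{GKLTT}. Nor can one leave $B$ out of the connection and treat it as matter. Its energy $\frac\kappa2|B|^2$ is quadratic in $B$, while the momentum $\kappa B(E,\cdot)$ is linear, so the energy condition would fail.

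Fine and Ghosh \cite{FG} recently carried another low-dimensional spinorial construction, the Seiberg--Witten equations, to all dimensions. They let the Dirac operator depend on an auxiliary form $\beta$ of odd degree. The Weitzenb\"ock remainder then contains $\diff\beta$ and $\diff^*\beta$, and prescribing these is an elliptic problem because the de~Rham complex is elliptic. Our argument can be described in similar terms: \emph{when no fixed Dirac operator has a good remainder, make an odd form an unknown, and read off its equations from the remainder.} We prove the following result.

\begin{theorem}\label{main}
Let $(M,g,K,E,B)$ be an asymptotically flat initial data set of dimension $n\geq4$ which satisfies \eqref{DEC} and whose boundary components are trapped. Suppose that $B$ is exact, and that either $M$ is spin or $n\leq7$. Then
\[
\E\geq\sqrt{|P|^2+Q^2}.
\]
\end{theorem}

The inequality is sharp. Further asymptotically flat ends are allowed, since they can be cut off along large spheres, which are trapped. Exactness of $B$ is automatic when $H^2(M;\R)=0$, for example on the complement of finitely many disjoint balls in $\R^n$. We do not treat magnetic fields with non-zero periods, and we do not classify the cases of equality.

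For $n=3$, black hole boundaries were included in \cite{GHHP}; see \cite{BC} for the analysis. In higher dimensions the closest earlier result that we know is Raulot's theorem \cite{Raulot} for spin data with $B=0$. Static spacetimes are treated in \cite{KL}. If $\tr K=0$, then $R\geq\kappa|E|^2+2|\rho|$, so that in the absence of boundary the bound $\E\geq|Q|$ reduces to the case $K=B=0$. We are not aware of an earlier proof for general data with $B\neq0$ in any dimension $n\geq4$.

Our proof also owes much to work on Jang's equation. Proposition~\ref{SY} extends the Schoen--Yau identity \cite{SY} and its warped version due to Bray and Khuri \cite{BK}, whose method of derivation we follow; see also \cite{CK}. The transformation of $E$ is that of Disconzi and Khuri \cite{DK}. For $n=3$, Khuri and Weinstein \cite{KW} coupled a warped Jang equation to a Dirac equation, and obtained results conditional on solving the coupled system. The new point here is that letting $\beta$ be a vector potential for $B$ removes the need for a warping factor, so that the equations can be solved one after the other. We avoid the blow-up analysis of Jang graphs by keeping the regularising parameter positive and shielding the region where the graph is high, an idea used by Brendle and Wang \cite{BW} in the uncharged case. Shielding goes back to \cite{LUY}, and its spinorial form to \cite{CZ}.

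We state the equations in \S\ref{equations} and solve them explicitly in the model case in \S\ref{examples}. The Weitzenb\"ock remainder is computed in \S\ref{Weitzenbock}. In \S\ref{estimates} we solve a regularised version of the equations and deduce that the remainder can be made positive. Theorem~\ref{main} is proved in \S\ref{energy}.

\subsection{The magnetic Jang equations}\label{equations}

We identify vectors and covectors using $g$. Given a 1-form $\beta$, set
\[
W=\sqrt{1+|\beta|^2},\qquad w=\beta/W,\qquad \bg=g+\beta\otimes\beta,\qquad \bar E=E/W .
\]
We regard $\bar E$ as a vector field. Bars, or a subscript $\bg$, indicate that an operation uses $\bg$. We will often use the elementary facts
\begin{equation}\label{facts}
\begin{gathered}
\bg^{-1}=g^{-1}-w\otimes w,\qquad \bg^{-1}\beta=w/W,\qquad |\beta|_\bg^2=|w|^2=1-W^{-2},\\
\bdv Y=W^{-1}\dv(WY),\qquad |\bar E|_\bg^2=|E|^2-|E\wedge w|^2 .
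\end{gathered}
\end{equation}

\begin{definition}
The \emph{magnetic Jang equations} for a 1-form $\beta$ are
\begin{align}
\diff\beta&=B,\label{J1}\\
\Theta(\beta):=\dv w+\tr_\bg K+W^{-2}\beta(E)&=0.\label{J2}
\end{align}
\end{definition}

The Dirac operator attached to $\beta$ is that of the metric $\bg$, perturbed by Clifford multiplication by $\frac1{2(n-2)}\bar E$. So, in contrast to \cite{FG}, the form enters the symbol as well. The only terms in the remainder which can be negative involve $\diff\beta-E\wedge w$ and $\Theta(\beta)$. Equation \eqref{J1} makes the first of these smaller than the available Maxwell energy, and \eqref{J2} removes the second. At $\beta=0$ the principal part of the system is $(\diff,-\diff^*)$.

\section{Examples}\label{examples}

Let $U$ be a smooth positive superharmonic function on $\R^n$, equal to $1+mr^{2-n}$ for large $r$. Take $g=U^{2/(n-2)}\delta$, $E=-\nabla\log U$ and $K=B=0$. The formula for a conformal change of scalar curvature gives
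\[
R=\kappa|E|^2+2\rho,\qquad \rho=-\kappa U^{-n/(n-2)}\Delta_\delta U\geq0,
\]
where $\Delta=\dv\nabla$. So $\sigma=0$. Moreover $\E=Q=m$ and $P=0$, which shows that Theorem~\ref{main} is sharp.

These data lie on the slice $t=0$ of the Majumdar--Papapetrou spacetime with charged dust \cite{LZ},
\[
\mathbf g=-U^{-2}\diff t^2+U^{2/(n-2)}\delta,\qquad \mathbf F=-\diff(U^{-1}\diff t).
\]
On a spacelike slice with future unit normal $\mathbf n$, the induced data are $K=\nabla\mathbf n$, $E=\mathbf F(\mathbf n,\cdot)$ and $B=\mathbf F|_M$. Take the slice $t=t_0(x)$, with $t_0$ compactly supported. Equality still holds, but now $B=U^{-2}\diff U\wedge\diff t_0$ is in general non-zero. The form $\beta=-U^{-1}\diff t_0$ solves \eqref{J1}. It recovers the static data, in the sense that $\bg=U^{2/(n-2)}\delta$ and $\bar E=-\bg^{-1}\diff\log U$. Equation \eqref{J2} is the $\bg$-trace of the Killing equation for $\partial_t$, restricted to the slice. Note that $\beta$ is the restriction of the velocity of the dust, which is itself a potential for $\mathbf F$.

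\section{Weitzenb\"ock formulae}\label{Weitzenbock}

\subsection{The Dirac operator}

In this subsection $(N,\bg)$ is any Riemannian $n$-manifold and all operations refer to $\bg$. Given vector fields $Z,\alpha$ and a function $h$ with $h\alpha=0$, put
\begin{multline}\label{V}
\V(\alpha,h)=\bar R+2\bdv(Z-\kappa\alpha)+2\langle\alpha,Z\rangle-\kappa|\alpha|^2\\
-\frac n{n-1}|Z|^2+4h^2-2(n-1)|\diff h| .
\end{multline}
When $N$ is spin, we write $c$ for Clifford multiplication on complex spinors, with $c(Y)^2=-|Y|^2$, and $D$ for the Dirac operator. Define
\[
D_{\alpha,h}=D+\frac{c(\alpha)}{2(n-2)}+ih,\qquad
\nabla^\alpha_Y=\nabla_Y-\frac\kappa2\langle\alpha,Y\rangle-\frac{c(Y)c(\alpha)}{2(n-2)} .
\]
To a spinor $\psi$ we associate the vector fields $\xi$ and $\Xi$ given by $\langle\xi,Y\rangle=\Re\langle c(Y)\psi,i\psi\rangle$ and
\[
\langle\Xi,Y\rangle=4\Re\langle\nabla_Y\psi+c(Y)D\psi,\psi\rangle+2\langle Z-\kappa\alpha,Y\rangle|\psi|^2-4h\langle\xi,Y\rangle .
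\]

\begin{lemma}\label{Dirac}
For every smooth spinor $\psi$,
\[
\bdv\Xi+4|D_{\alpha,h}\psi|^2\ \geq\ \frac4n|\nabla^\alpha\psi|^2+\V(\alpha,h)|\psi|^2 .
\]
\end{lemma}

\begin{proof}
By the Schr\"odinger--Lichnerowicz formula, the first term of $\Xi$ has divergence $4|\nabla\psi|^2-4|D\psi|^2+\bar R|\psi|^2$. The Clifford relations give
\begin{align*}
|\nabla^\alpha\psi|^2-|D_{\alpha,0}\psi|^2&=|\nabla\psi|^2-|D\psi|^2-\tfrac\kappa2\langle\alpha,\nabla|\psi|^2\rangle+\tfrac\kappa4|\alpha|^2|\psi|^2,\\
\langle Z,\nabla|\psi|^2\rangle&=2\Re\langle\nabla_Z^\alpha\psi,\psi\rangle+\langle\alpha,Z\rangle|\psi|^2 .
\end{align*}
Also $\bdv\xi=2\Re\langle D\psi,i\psi\rangle$. Since $h\alpha=0$, this implies $|D_{\alpha,h}\psi|^2=|D_{\alpha,0}\psi|^2+h^2|\psi|^2+h\bdv\xi$. Combining these formulae,
\begin{multline*}
\bdv\Xi+4|D_{\alpha,h}\psi|^2=4|\nabla^\alpha\psi|^2+4\Re\langle\nabla^\alpha_Z\psi,\psi\rangle-4\,\diff h(\xi)\\
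+\Big(\bar R+2\bdv(Z-\kappa\alpha)+2\langle\alpha,Z\rangle-\kappa|\alpha|^2+4h^2\Big)|\psi|^2 .
\end{multline*}
To finish, use $|\xi|\leq|\psi|^2$, $4\leq2(n-1)$ and
\[
4|Z||\nabla^\alpha\psi||\psi|\leq\tfrac{4(n-1)}n|\nabla^\alpha\psi|^2+\tfrac n{n-1}|Z|^2|\psi|^2.\qedhere
\]
\end{proof}

\subsection{The remainder}

We return to the notation of \S\ref{equations} and compute $\V$ for $\bg=g+\beta\otimes\beta$. Let $S$ be the symmetric part of $\nabla\beta$, and write $\theta\odot w=\frac12(\theta\otimes w+w\otimes\theta)$. For any 1-form $\theta$ define
\[
k_\theta=K+\frac SW+\theta\odot w,\qquad T_\theta=\diff\beta-\theta\wedge\beta,\qquad y_\theta=\frac1{2W}T_\theta(\cdot,w),
\]
and
\begin{equation}\label{X}
X=y_\theta+k_\theta(w,\cdot)-(\tr k_\theta)w .
\end{equation}
The vector field $X$ does not depend on $\theta$. Indeed $\theta$ contributes $-\frac12(|w|^2\theta-\theta(w)w)$ to the first term, and the negative of this to the other two.

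\begin{lemma}\label{pre-SY}
For all 1-forms $\beta$ and $\theta$,
\[
2\big(\mu+J(w)\big)=\bar R+2\bdv X+2\theta(X)+\tfrac12|T_\theta|^2_\bg+(\tr k_\theta)^2-|k_\theta|^2 .
\]
\end{lemma}

\begin{proof}
The right-hand side is independent of $\theta$, because
\begin{multline*}
\frac{\diff}{\diff t}\Big(\tfrac12|T_{t\theta}|^2_\bg+(\tr k_{t\theta})^2-|k_{t\theta}|^2\Big)\\
=-2\langle\theta,y_{t\theta}\rangle+2(\tr k_{t\theta})\theta(w)-2k_{t\theta}(w,\theta)=-2\theta(X).
\end{multline*}
So we may take $\theta=0$.

On $\R\times M$ consider the Lorentzian metric $\mathbf g=-(\diff t-\beta)^2+\bg$, and put $F=\diff\beta$. The vector field $u=\partial_t$ is a unit Killing field with $\diff u^\flat=F$. The slice $t=0$ has induced metric $g$. Its future unit normal is $\mathbf n=-W\nabla^{\mathbf g}t$, and $u=W\mathbf n+\beta$. By the Killing equation its second fundamental form is $K'=-S/W$.

The Kaluza--Klein formula, with timelike fibres, gives the scalar curvature $\mathbf R=\bar R+\frac12|F|^2_\bg$. Since $u$ is Killing, $\mathbf{Ric}(u,\cdot)_b=-\frac12\nabla^aF_{ab}$. The vector $\nabla^{\mathbf g}t$ projects to $w/W$ on $M$, and so
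\[
\mathbf{Ric}(u,\mathbf n)=\tfrac W2\nabla^a\big(F_{ab}\nabla^bt\big)=W\bdv y_0 .
\]
(As $y_0(w)=0$, the metrics $g$ and $\bg$ turn $y_0$ into the same vector field.) Let $\mu',J'$ be the densities of $(g,K')$. By the Gauss and Codazzi equations, the Einstein tensor of $\mathbf g$ takes the value $W\mu'+J'(\beta)$ on $(u,\mathbf n)$. Hence
\begin{equation}\label{stationary}
2\big(\mu'+J'(w)\big)=\bar R+\tfrac12|F|^2_\bg+2\bdv y_0 .
\end{equation}

Now $K=K'+k_0$ and $S=-WK'$, so
\begin{align*}
\mu-\mu'&=\tr K'\tr k_0-\langle K',k_0\rangle+\tfrac12\big((\tr k_0)^2-|k_0|^2\big),\\
(J-J')(\beta)&=\dv\big(k_0(\beta,\cdot)-(\tr k_0)\beta\big)+W\big(\langle K',k_0\rangle-\tr K'\tr k_0\big).
\end{align*}
Adding twice the first line and $2/W$ times the second to \eqref{stationary} proves the lemma.
\end{proof}

From now on we take $\theta=\bg(\bar E,\cdot)=(E+\beta(E)\beta)/W$ and drop the subscript $\theta$. With this choice
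\[
T=\diff\beta-E\wedge w,\qquad \tr_\bg k=\Theta(\beta),
\]
the latter because $\dv w=W^{-1}\tr_\bg S$. We write $\Theta=\Theta(\beta)$ and define
\begin{equation}\label{Z}
Z=X+\Theta w=\bg^{-1}\big(k(w,\cdot)+y\big),\qquad
\mathcal R=\Theta^2-2\Theta\tr K+2\,\diff\Theta(w).
\end{equation}

\begin{proposition}\label{SY}
For every 1-form $\beta$,
\begin{multline*}
\bar R+2\bdv Z+2\langle\bar E,Z\rangle_\bg-2|Z|^2_\bg\\
=2\big(\mu+J(w)\big)+|k-2W\beta\odot y|^2_\bg-\tfrac12|\diff\beta-E\wedge w|^2+\mathcal R .
\end{multline*}
\end{proposition}

\begin{proof}
From \eqref{facts} we have
\begin{align*}
(\tr k)^2-|k|^2&=\Theta^2+2\Theta k(w,w)-|k|^2_\bg-2|k(w,\cdot)|^2_\bg,\\
\bdv w+\theta(w)&=\tr k-\tr K=\Theta+k(w,w)-\tr K .
\end{align*}
Substituting these and $X=Z-\Theta w$ in Lemma~\ref{pre-SY} gives
\[
\bar R+2\bdv Z+2\theta(Z)=2\big(\mu+J(w)\big)+|k|^2_\bg+2|k(w,\cdot)|^2_\bg-\tfrac12|T|^2_\bg+\mathcal R .
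\]
The result follows from the next three identities, in which we use $y(w)=0$:
\begin{align*}
|Z|_\bg^2&=|k(w,\cdot)|^2_\bg+2k(w,y)+|y|^2,\\
|T|^2_\bg&=|T|^2-4W^2|y|^2,\\
|k-2W\beta\odot y|^2_\bg&=|k|^2_\bg-4k(w,y)+2(W^2-1)|y|^2.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{remainder}
Suppose that $\diff\beta=B$. Let $s,h$ be smooth functions with $0\leq s\leq1$ and $sh=0$. Then, with $Z$ as in \eqref{Z},
\[
\V(s\bar E,h)\ \geq\ 2\sigma+\mathcal R+4h^2-2\kappa|E||\diff s|_\bg-2(n-1)|\diff h|_\bg .
\]
No assumption on the sign of $\sigma$ is needed.
\end{corollary}

\begin{proof}
By the definition of $\mu_0$ and $J_0$,
\[
2\big(\mu+J(w)\big)=2\big(\mu_0+J_0(w)\big)+\kappa|\bar E|^2_\bg+\kappa|B-E\wedge w|^2 .
\]
As $\kappa>\frac12$, the last term dominates the negative square in Proposition~\ref{SY}. Since $|w|^2+W^{-2}=1$, the Cauchy--Schwarz inequality gives
\[
\mu_0+J_0(w)\geq\sigma+|\rho|/W=\sigma+\kappa|\bdv\bar E| .
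\]
Therefore
\[
\bar R+2\bdv Z\geq2\sigma+\mathcal R+2\kappa|\bdv\bar E|+2|Z|_\bg^2-2\langle\bar E,Z\rangle_\bg+\kappa|\bar E|_\bg^2 .
\]
We insert this in \eqref{V}, and use $2-\frac n{n-1}=\frac1\kappa$ and $|\bar E|_\bg\leq|E|$. The terms quadratic in $Z$ and $\bar E$ add up to
\[
\tfrac1\kappa\big|Z-\kappa(1-s)\bar E\big|_\bg^2+2\kappa s(1-s)|\bar E|^2_\bg\geq0,
\]
and the others give the stated bound.
\end{proof}

\section{A~priori estimates}\label{estimates}

Throughout this section the data satisfy the hypotheses of Theorem~\ref{main}.

\subsection{Preparing the data}

\begin{lemma}\label{strict}
It suffices to prove Theorem~\ref{main} when $\sigma>0$ on $M$ and $H<\epsilon_\Sigma\tr_\Sigma K$ on each boundary component $\Sigma$.
\end{lemma}

\begin{proof}
Given $u\geq0$, consider the data $(e^{2u}g,e^uK,e^{-3u}E,B)$, whose densities we mark with a tilde. The conformal transformation laws give
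\begin{align*}
e^{2u}\tilde\mu_0&=\mu_0+\tfrac\kappa2(1-e^{-2u})(|E|^2+|B|^2)-(n-1)\Delta u-\tfrac{(n-1)(n-2)}2|\diff u|^2,\\
e^u\tilde J_0&=J_0-\kappa(1-e^{-2u})B(E,\cdot)+(n-1)K(\nabla u,\cdot),\\
e^{3u}\tilde\rho&=\rho+\kappa(n-3)\diff u(E).
\end{align*}
Since $2|B(E,\cdot)|\leq|E|^2+|B|^2$, there is a constant $C=C(n)$ with
\begin{equation}\label{sigma-tilde}
e^{2u}\tilde\sigma\geq\sigma-(n-1)\Delta u-C|\diff u|^2-C(|K|+|E|)|\diff u| .
\end{equation}

Let $u_0$ be the decaying solution of $-\Delta u_0=r^{-2q-2}$ with $\partial_\nu u_0=-1$ on $\partial M$. It is positive by the maximum principle. As $2q+2>n$, comparison with multiples of $r^{2-n}-r^{2-n-\eta}$, for small $\eta>0$, and Schauder estimates give $u_0=O(r^{2-n})$. Take $u=\varepsilon(1-e^{-\Lambda u_0})$, so that
\[
\diff u=\varepsilon\Lambda e^{-\Lambda u_0}\diff u_0,\qquad
-\Delta u=\varepsilon\Lambda e^{-\Lambda u_0}\big(r^{-2q-2}+\Lambda|\diff u_0|^2\big).
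\]
Fix $\Lambda$ so large that $C(|K|+|E|)\leq\sqrt\Lambda\,r^{-q-1}$. The last term of \eqref{sigma-tilde} is then at most $-\frac12\Delta u$ in absolute value. For small $\varepsilon$ the same is true of $C|\diff u|^2$, and so $\tilde\sigma>0$.

On the boundary, $H-\epsilon_\Sigma\tr_\Sigma K$ is replaced by $e^{-u}(H-\epsilon_\Sigma\tr_\Sigma K+(n-1)\partial_\nu u)$, which is negative. The new data are asymptotically flat, with the same $P$ and $Q$, and their energy tends to $\E$ as $\varepsilon\to0$.
\end{proof}

We assume these strict inequalities from now on. Fix a constant covector $v\in\R^n$. There is a 1-form $a$ on $M$ with
\[
\diff a=B,\qquad a=v+O(r^{-q}).
\]
Indeed, since $q>1$, the formula $a_j=v_j-\int_1^\infty t\,x^iB_{ij}(tx)\,\diff t$ defines such a potential on the end. The end is simply connected, so this potential differs there from a global one by the differential of a function, which we cut off. This is the only use we make of the exactness of $B$.

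If $\partial M$ is empty, put $N=M$ and $M'=\emptyset$. Otherwise let $N=M\cup M'$ be the double of $M$, with the end of the second copy $M'$ closed up by a point. Then $N$ is oriented, has one end and no boundary, and is spin if $M$ is. Extend $g,K,E,a$ and $r$ smoothly to $N$, and set $B=\diff a$. Of course $\sigma$ may be negative on $M'$.

\subsection{Barriers}

We look for $\beta=a+\diff f$, so that \eqref{J1} holds, and we write $\Theta[f]=\Theta(a+\diff f)$. Two observations will be used repeatedly. First, at a local maximum of $f-f_0$ we have $\Theta[f]\leq\Theta[f_0]$. Second, changing the signs of $a,K,f$ changes the sign of $\Theta$. For a function $f=\varphi(z)$ of another function $z$, we have
\begin{equation}\label{radial}
\begin{gathered}
W\Theta[f]=\varphi''|\diff z|^2_\bg+\varphi'\tr_\bg\nabla^2z+\tr_\bg\nabla a+W\tr_\bg K+\langle E,w\rangle,\\
|\varphi'||\diff z|_\bg=|\beta-a|_\bg\leq1+|a| .
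\end{gathered}
\end{equation}
Moreover $W$ is comparable to $1+|\varphi'|$ wherever $|\diff z|$ is close to~1.

\begin{lemma}\label{barrier}
For all large $r_0$ there is a continuous decreasing function $b>0$ on $[r_0,\infty)$, smooth for $r>r_0$, with $b'(r_0)=-\infty$ and $b=O(r^{1-q})$ at infinity, such that $\Theta[b(r)]<0<\Theta[-b(r)]$ for $r>r_0$. The same $b$ works for $(ta,tK,tE)$, $t\in[0,1]$.
\end{lemma}

\begin{proof}
Let $p=\Lambda((r/r_0)^{2q}-1)^{-1/2}$, where $\Lambda\geq1$, and $b=\int_r^\infty p$. Then $b''=\frac{qp}r(1+p^2/\Lambda^2)$. On the end,
\[
|\diff r|^2_\bg\leq1+Cr^{-q},\qquad r\tr_\bg\nabla^2r\geq n-|w|^2-|\diff r|_\bg^2-Cr^{-q}\geq n-2-Cr^{-q}.
\]
The last three terms of $W\Theta$ in \eqref{radial} are bounded by $C(1+p)r^{-q-1}$. Since $p\geq(r_0/r)^q$, this is at most $Cr_0^{-q}p/r$. Hence
\[
W\Theta[b]\leq\frac pr\Big(q-(n-2)+\frac{q(1+|a|)^2}{\Lambda^2}+Cr_0^{-q}\Big).
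\]
As $q<n-2$, this is negative for large $\Lambda$ and $r_0$. The constants are uniform in $t$, and the claim for $-b$ follows by changing signs.
\end{proof}

Near a component $\Sigma$ of $\partial M$, let $z$ be the signed distance to $\Sigma$, positive in $M$. Choose $\ell,\delta_0>0$ so that $z$ is smooth on disjoint collars $\{|z|\leq4\ell\}$, in which the level sets $\Sigma_z$ satisfy
\begin{equation}\label{collar}
\epsilon_\Sigma\tr_{\Sigma_z}K-H_{\Sigma_z}\geq2\delta_0 .
\end{equation}
On the slab $\{-3\ell<z<-\ell\}$ put $b_0=\log(1-(2+z/\ell)^2)$. This function is non-positive, vanishes at $z=-2\ell$, and tends to $-\infty$ at both sides of the slab. Since $|b_0''|\leq C(1+|b_0'|^2)$, formula \eqref{radial} shows that $|\Theta[\pm b_0]|\leq\Lambda_0$ for some constant $\Lambda_0$. Choose a smooth function $\gamma$, supported in the sets $\{-4\ell<z<0\}$, such that $\epsilon_\Sigma\gamma\geq0$ on each collar and $\epsilon_\Sigma\gamma=\Lambda_0+2\delta_0$ on each slab.

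Fix $r_0$ as in Lemma~\ref{barrier}, so large that $\{r<r_0\}$ contains $M'$ and the collars. Fix a compactly supported smooth function $\zeta\colon N\to[0,1]$ which equals 1 on $\{r\leq r_0\}$.

\subsection{The regularised equation}

For $0<\tau\leq1$ we replace \eqref{J2} by
\begin{equation}\label{regularised}
\Theta[f]=\tau\zeta f-\gamma .
\end{equation}

\begin{proposition}\label{existence}
Equation \eqref{regularised} has a smooth solution $f=O(r^{1-q})$ on $N$. It satisfies $|f|\leq b$ on $\{r\geq r_0\}$ and $\tau|f|\leq C_1$ on $N$, with $C_1$ independent of $\tau$.
\end{proposition}

\begin{proof}
We first solve the equation on $N_{r_1}=\{r\leq r_1\}$, for large $r_1$, with $f=0$ on the boundary. We use the continuity method, multiplying $a,K,E,\gamma$ by $t\in[0,1]$. At $t=0$ we have the solution $f=0$. The linearisation is elliptic with zeroth order coefficient $-\tau\zeta\leq0$, so it is invertible. It remains to find a $C^1$ bound which is uniform in $t$ and $r_1$. We suppress $t$ from the notation.

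The function $f-b+b(r_1)$ has no positive maximum on $\{r_0\leq r\leq r_1\}$. It vanishes at $r_1$, and it has no maximum at $r_0$ because $b'(r_0)=-\infty$. At a positive interior maximum we would have $0\leq\tau\zeta f=\Theta[f]\leq\Theta[b]<0$. The same applies to $-f$. So $|f|\leq b-b(r_1)$ on this region, which also bounds $|\diff f|$ on the boundary. If $|f|$ is largest at a point of $\{r<r_0\}$, then $\tau|f|\leq|\Theta[0]|+|\gamma|$ there. This gives $\tau|f|\leq C_1$.

For the gradient bound we adapt Korevaar's argument \cite{Korevaar}. Give $N\times\R$ the Riemannian metric $g+(\diff x_0+a)^2$, for which $\partial_{x_0}$ is Killing. The graph of $f$ has induced metric $\bg$ and mean curvature $\dv w$. The normal component of $\partial_{x_0}$ along it is $1/W$, and the tangential component is $w/W$. In terms of $L=\log W$, the Jacobi equation for $1/W$ reads
\begin{equation}\label{Jacobi}
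\bar\Delta L=|\diff L|^2_\bg+|\mathrm{II}|^2+\Ric(\nu,\nu)+\diff(\dv w)(w).
\end{equation}
Here $\nu$ and $\mathrm{II}$ are the unit normal and second fundamental form of the graph, and the ambient Ricci tensor is bounded. By \eqref{regularised},
\[
\dv w=\tau\zeta f-\gamma-\tr K+K(w,w)-\langle E,w\rangle/W .
\]
To differentiate this along $w$ we use
\[
\diff f(w)\geq-|a|,\qquad \nabla_ww=\bg^{-1}\big(\diff L+W^{-1}\diff a(w,\cdot)\big),\qquad |\diff(W^{-1})(w)|\leq|\diff L|_\bg .
\]
These show that the last term of \eqref{Jacobi} is at least $-C(1+|\diff L|_\bg)$. Hence $\bar\Delta L\geq\frac12|\diff L|^2_\bg-C$. Also $|\bar\Delta f|\leq C$, since $f$ is the restriction of $x_0$, which has bounded gradient and Hessian, to a hypersurface of bounded mean curvature.

At an interior maximum of $L+\lambda f$ we therefore have $\frac12\lambda^2|\diff f|^2_\bg\leq C(1+\lambda)$. Fix $\lambda$ so large that this forces $|\diff f|_\bg\leq\frac12$. Since
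\[
|\diff f|_\bg\geq\diff f(w/W)\geq1-W^{-2}-|a|/W,
\]
we obtain a bound for $W$ at that point. Together with the bounds on $f$ and on the boundary gradient, this bounds $W$ everywhere by a constant depending on $\tau$, but not on $t$ or $r_1$.

The H\"older gradient estimates for quasilinear equations \cite[Ch.~13]{GT} and Schauder theory now give a smooth solution on $N_{r_1}$. A subsequence converges as $r_1\to\infty$ to a solution on $N$ with bounded gradient and $|f|\leq b$ on the end. There the equation is uniformly elliptic and has the form $\bg^{ij}\partial_i\partial_jf=G(x,\diff f)$, where $G$ is $O(r^{-q-1})$ in $x$ and smooth in its second argument. The same interior estimates, applied to $f(\lambda x)/\lambda$ on a fixed annulus for large $\lambda$, give $f=O(r^{1-q})$.
\end{proof}

As in \cite{AM}, a trapped boundary forces the solution to be large.

\begin{lemma}\label{high}
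For all sufficiently small $\tau$, we have $\tau|f|\geq\delta_0/2$ on $\partial M$.
\end{lemma}

\begin{proof}
By changing signs it is enough to treat a component with $\epsilon_\Sigma=1$. The function $f-b_0-\delta_0/\tau$ attains its minimum over the open slab. If the minimum were negative, then at that point
\[
-\Lambda_0\leq\Theta[b_0]\leq\Theta[f]=\tau f-\gamma<-\Lambda_0-\delta_0,
\]
which is absurd. So $\tau f\geq\delta_0$ on $\{z=-2\ell\}$.

Choose $\varphi$ on $[-2\ell,\ell]$ with $\varphi'<0$, $\varphi(-2\ell)=\delta_0$, $\varphi(0)=\delta_0/2$ and $\varphi(\ell)\leq-C_1$. Then $f\geq\varphi/\tau$ at both ends of this interval. By \eqref{radial}, $\Theta[\varphi(z)/\tau]$ converges uniformly to $\tr_{\Sigma_z}K-H_{\Sigma_z}$ as $\tau\to0$. By \eqref{collar} it therefore exceeds $\delta_0$ for small $\tau$. At a negative minimum of $f-\varphi/\tau$ we would have $\delta_0<\Theta[f]\leq\tau f<\varphi\leq\delta_0$. Hence $f\geq\varphi/\tau$, and we evaluate at $z=0$.
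\end{proof}

\subsection{Positivity of the remainder}

\begin{proposition}\label{positive}
For small $\tau$, let $\beta=a+\diff f$ with $f$ as in Proposition~\ref{existence}. There are smooth functions $s,h$ on $N$, with $sh=0$ everywhere and $s=1$, $h=0$ outside a compact set, such that
\[
\V(ts\bar E,\pm h)>0\quad\text{on $N$, for all }t\in[0,1].
\]
\end{proposition}

\begin{proof}
All constants in this proof are independent of $\tau$. Let $\Omega$ be the support of $\zeta$, and let $\sigma_0>0$ be the minimum of $\sigma$ on $\Omega\cap M$. Off $\Omega$ we have $\mathcal R=0$. From \eqref{regularised}, $\diff f(w)\geq-|a|$ and $\tau|f|\leq C_1$, we obtain
\[
\mathcal R\geq-C_2(\tau|f|+\tau)\ \text{ on }\Omega\cap M,\qquad 2\sigma+\mathcal R\geq-C_3\ \text{ on }\Omega .
\]
Choose $\delta_1,h_0>0$ with $6\delta_1<\delta_0$, $3C_2\delta_1\leq\sigma_0$ and $4h_0^2>C_3$.

On $M$ we take $s$ and $h$ to be fixed smooth monotone functions of $\tau|f|$, such that
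\begin{align*}
s&=1\ \text{ for }\tau|f|\leq\delta_1, & s&=0\ \text{ for }\tau|f|\geq2\delta_1,\\
h&=0\ \text{ for }\tau|f|\leq2\delta_1, & h&=h_0\ \text{ for }\tau|f|\geq3\delta_1 .
\end{align*}
By Lemma~\ref{high} they extend smoothly to $M'$ as $s=0$ and $h=h_0$. If $\tau b(r_0)<\delta_1$, then $s=1$ and $h=0$ on $\{r\geq r_0\}$. Since $|\diff f|_\bg\leq1+|a|$, both $|\diff s|_\bg$ and $|\diff h|_\bg$ are at most $C\tau$.

We now apply Corollary~\ref{remainder} to $ts$ and $\pm h$. Off $\Omega$ it gives $\V\geq2\sigma>0$. At points of $\Omega\cap M$ with $\tau|f|\leq3\delta_1$ it gives $\V\geq\sigma_0-C\tau$, which is positive for small $\tau$. On the rest of $\Omega$ we have $\diff s=\diff h=0$ and $h=h_0$, so $\V\geq4h_0^2-C_3>0$.
\end{proof}

\section{An identity for the energy}\label{energy}

Fix $\beta,s,h$ as in Proposition~\ref{positive}, and put $\alpha=s\bar E$. On the end, $\bg=\bar\delta+O(r^{-q})$, where $\bar\delta=\delta+v\otimes v$ is flat. So $(N,\bg)$ is asymptotic to Euclidean space after a linear change of coordinates. Its energy integrand is the vector field
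\[
\U^i=(\bar\delta^{ik}\bar\delta^{jl}-\bar\delta^{ij}\bar\delta^{kl})\,\partial_j\bg_{kl}.
\]
The flux of $\U$ alone need not converge, but the combination which appears in Lemma~\ref{Dirac} does.

\begin{lemma}\label{flux}
As $r\to\infty$, the $\bg$-flux of $\U+2Z-2\kappa\alpha$ through $S_r$ converges to
\[
\mathcal F=2(n-1)\omega\Big(\sqrt{1+|v|^2}\,\E+\langle P,v\rangle-Q\Big).
\]
\end{lemma}

\begin{proof}
For large $r$ we have $\alpha=\bar E$ and $\Theta=0$, so that $Z=X$. The $\bg$-flux of $\bar E$ equals the $g$-flux of $E$, which accounts for the term in $Q$.

Write $g=\delta+e$ and $\beta=v+\pi$. Terms of order $r^{-2q-1}$ do not contribute in the limit. So we may linearise $\U+2X$ in $(K,e,\pi)$, replace $W$ and $w$ by their constant limits, and compute $W$ times the Euclidean flux. We use \eqref{X} with $\theta=0$. A subscript $w$ denotes contraction with $w$.

The terms in $K$ are $2(K_{ij}-(\tr K)\delta_{ij})w^j$. They contribute $2(n-1)\omega\langle P,v\rangle$.

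The terms in $e$ are
\begin{align*}
\U^i&:\quad \partial_je_{ij}-\partial_ie_{jj}-w^i\partial_je_{jw}-\partial_we_{iw}+w^i\partial_we_{jj}+\partial_ie_{ww},\\
2X^i&:\quad -\partial_ie_{ww}+2w^i\partial_je_{jw}-w^i\partial_we_{jj},
\end{align*}
where the second line comes from the Christoffel symbols in $S$. Their sum is
\[
\partial_je_{ij}-\partial_ie_{jj}+\partial_j(w^ie_{jw}-w^je_{iw}).
\]
The divergence of a skew tensor has no flux through a sphere, so these terms contribute $2(n-1)\omega W\E$.

Finally, put $\bar v=\bar\delta^{-1}v$ and $\bar\pi=\bar\delta^{-1}\pi$. The terms in $\pi$ are
\begin{align*}
\U^i&:\quad \bar v^i\partial_j\bar\pi^j+\bar v^j\partial_j\bar\pi^i-2\bar\delta^{ij}\bar v^l\partial_j\pi_l,\\
2X^i&:\quad 2\bar\delta^{ij}\bar v^l\partial_j\pi_l-2\bar v^i\partial_j\bar\pi^j .
\end{align*}
Their sum is $\partial_j(\bar v^j\bar\pi^i-\bar v^i\bar\pi^j)$, which has no flux.
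\end{proof}

We will show that $\mathcal F\geq0$. This implies Theorem~\ref{main}, as follows. The hypotheses are invariant under $(E,B)\mapsto(-E,-B)$, and $v$ was arbitrary. So
\[
\sqrt{1+|v|^2}\,\E+\langle P,v\rangle\geq|Q|\qquad\text{for all }v\in\R^n .
\]
Letting $|v|\to\infty$ gives $\E\geq|P|$. The infimum of the left-hand side is then $\sqrt{\E^2-|P|^2}$.

In the remainder of this section all operations refer to $\bg$.

\subsection{Spin manifolds}

\begin{proof}[Proof that $\mathcal F\geq0$ when $M$ is spin]
Let $\mathcal H$ be the completion of the compactly supported smooth spinors on $N$ in the norm $\|\nabla\psi\|_{L^2}$. By Hardy's inequality this norm controls $\|\psi/r\|_{L^2}$. So $D_{t\alpha,\pm h}\colon\mathcal H\to L^2$ is a continuous family of bounded operators. For compactly supported $\psi$, Lemma~\ref{Dirac} gives
\begin{equation}\label{coercive}
4\|D_{t\alpha,\pm h}\psi\|^2_{L^2}\geq\frac4n\|\nabla^{t\alpha}\psi\|^2_{L^2}+\int\V(t\alpha,\pm h)|\psi|^2 .
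\end{equation}
The right-hand side controls $\|\nabla\psi\|^2_{L^2}$, uniformly in $t\in[0,1]$. Indeed $|\nabla\psi-\nabla^{t\alpha}\psi|\leq Cr^{-q-1}|\psi|$. Outside a large compact set this error is absorbed using Hardy's inequality, and inside it using $\V>0$.

So each $D_{t\alpha,h}$ is injective with closed range. Suppose that $\psi\in L^2$ is orthogonal to the range of $D_{0,h}$. Then $\psi$ is smooth and $D_{0,-h}\psi=0$. Apply \eqref{coercive} to $\chi_j\psi$, where $\chi_j$ are cut-offs exhausting $N$ with $\sup|\diff\chi_j|\to0$. The left-hand side tends to zero, so $\psi=0$. Thus $D_{0,h}$ is an isomorphism, and by the method of continuity so is $D_{\alpha,h}$.

On the end, orthonormalise a constant $\bar\delta$-orthonormal frame symmetrically. Let $\psi_0$ be a smooth spinor which, for large $r$, has unit length and is constant in this frame. Then $D_{\alpha,h}\psi_0=O(r^{-q-1})$ lies in $L^2$. Witten's computation \cite{Witten} (see \cite[\S6]{Bartnik}) gives, for unit vectors $Y$,
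\[
4\Re\langle\nabla_Y\psi_0+c(Y)D\psi_0,\psi_0\rangle=\langle\U,Y\rangle+O(r^{-2q-1}).
\]
Let $\psi=\psi_0+\psi_1$ with $\psi_1$ smooth and compactly supported. By Lemma~\ref{flux}, the flux of $\Xi$ through $S_r$ tends to $\mathcal F$. Integrating Lemma~\ref{Dirac} and using $\V>0$ gives
\[
\mathcal F+4\|D_{\alpha,h}(\psi_0+\psi_1)\|_{L^2}^2\geq0 .
\]
Since $D_{\alpha,h}\colon\mathcal H\to L^2$ is onto, the second term can be made arbitrarily small.
\end{proof}

\subsection{Non-spin manifolds}

Here we use the same remainder $\V$, but replace the Dirac operator by the uncharged positive energy theorem.

\begin{theorem}[Eichmair \cite{Eichmair}]\label{PET}
Let $4\leq n\leq7$. A complete oriented asymptotically flat initial data set $(N^n,\tilde g,\tilde K)$ without boundary which satisfies $\tilde\mu\geq|\tilde J|$ has non-negative energy.
\end{theorem}

\begin{proof}[Proof that $\mathcal F\geq0$ when $n\leq7$]
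Put $Y=Z-\kappa\alpha=O(r^{-q-1})$ and $\mathcal L\phi=\bdv(\kappa\nabla\phi+\phi Y)$. We claim that, after decreasing $q$ slightly, $\mathcal L\phi=0$ has a positive solution $\phi=1+O(r^{-q})$.

On weighted Sobolev spaces with decay rate in $(0,n-2)$, both $\mathcal L$ and its adjoint $\mathcal L^*=\kappa\bar\Delta-\nabla_Y$ are compact perturbations of $\kappa\bar\Delta$. They are therefore Fredholm of index zero \cite{Bartnik}. The adjoint is injective by the maximum principle, so both are isomorphisms. This gives $\phi$. It also gives a decaying function $\eta$ with $\mathcal L^*\eta=-r^{-n}$, which is positive by the maximum principle. The negative part $\phi_-$ has compact support, and $\mathcal L\phi_-\geq0$ weakly by Kato's inequality. Pairing with $\eta$ shows that $\phi_-=0$. Then $\phi>0$ by the strong maximum principle.

Define $\tilde g=\phi^{2/(n-2)}\bg$ and $\tilde K=\phi^{-1/(n-2)}h\,\tilde g$, and write $G=\nabla\log\phi$. The equation for $\phi$ gives
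\[
\phi^{2/(n-2)}\tilde R=\bar R+2\bdv Y+2\langle Y,G\rangle+\kappa|G|^2 .
\]
By Proposition~\ref{SY}, on the end this equals $2(\mu+J(w))-2\rho/W+O(r^{-2q-2})$, which is integrable. Since $\tilde K$ has compact support, $(N,\tilde g,\tilde K)$ is asymptotically flat. Using \eqref{V} and $h\alpha=0$, we find
\begin{align*}
2\phi^{\frac2{n-2}}\big(\tilde\mu-|\tilde J|_{\tilde g}\big)
&\geq\phi^{\frac2{n-2}}\tilde R+n(n-1)h^2-2(n-1)|\diff h|-2\kappa|h||G|\\
&=\V(\alpha,h)+\kappa|G-\alpha|^2+2\langle Z,G-\alpha\rangle+\tfrac n{n-1}|Z|^2\\
&\qquad+\big(n(n-1)-4\big)h^2-2\kappa|h||G-\alpha|\\
&\geq\V(\alpha,h)+\tfrac{2\kappa}n|G-\alpha|^2-2\kappa|h||G-\alpha|+\big(n(n-1)-4\big)h^2 .
\end{align*}
This is positive, because $n(n-1)-4\geq n\kappa/2$.

The energy integrand of $\tilde g$ is $\U-2\kappa\nabla\phi+O(r^{-2q-1})$. The field $\kappa\nabla\phi+\phi Y$ is divergence-free on $N$, so it has no flux through $S_r$. By Lemma~\ref{flux}, the energy of $\tilde g$ is therefore $\mathcal F/(2(n-1)\omega)$. It is non-negative by Theorem~\ref{PET}.
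\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
The bound $n\leq7$ enters only through Theorem~\ref{PET}. So the spin hypothesis can be dropped in any dimension in which that theorem holds. For $n\geq8$ it is the subject of the preprint \cite{BW}, on which we have not relied.
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{AM}
{\sc Andersson, L., and Metzger, J.} The area of horizons and the trapped region. {\em Comm. Math. Phys. 290} (2009), 941--972.

\bibitem{Bartnik}
{\sc Bartnik, R.} The mass of an asymptotically flat manifold. {\em Comm. Pure Appl. Math. 39} (1986), 661--693.

\bibitem{BC}
{\sc Bartnik, R., and Chru\'sciel, P.~T.} Boundary value problems for Dirac-type equations, with applications. Preprint, arXiv:math/0307278.

\bibitem{BK}
{\sc Bray, H.~L., and Khuri, M.~A.} P.D.E.'s which imply the Penrose conjecture. {\em Asian J. Math. 15} (2011), 557--610.

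\bibitem{BW}
{\sc Brendle, S., and Wang, Y.} On the spacetime positive energy theorem in arbitrary dimension. Preprint, 2026.

\bibitem{CZ}
{\sc Cecchini, S., and Zeidler, R.} The positive mass theorem and distance estimates in the spin setting. {\em Trans. Amer. Math. Soc. 377} (2024).

\bibitem{CK}
{\sc Cha, Y.~S., and Khuri, M.~A.} Deformations of axially symmetric initial data and the mass-angular momentum inequality. {\em Ann. Henri Poincar\'e 16} (2015), 841--896.

\bibitem{DK}
{\sc Disconzi, M.~M., and Khuri, M.~A.} On the Penrose inequality for charged black holes. {\em Classical Quantum Gravity 29} (2012), 245019.

\bibitem{Eichmair}
{\sc Eichmair, M.} The Jang equation reduction of the spacetime positive energy theorem in dimensions less than eight. {\em Comm. Math. Phys. 319} (2013), 575--593.

\bibitem{FG}
{\sc Fine, J., and Ghosh, P.} Seiberg--Witten equations in all dimensions. arXiv preprint, 2024.

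\bibitem{GHHP}
{\sc Gibbons, G.~W., Hawking, S.~W., Horowitz, G.~T., and Perry, M.~J.} Positive mass theorems for black holes. {\em Comm. Math. Phys. 88} (1983), 295--308.

\bibitem{GH}
{\sc Gibbons, G.~W., and Hull, C.~M.} A Bogomolny bound for general relativity and solitons in $N=2$ supergravity. {\em Phys. Lett. B 109} (1982), 190--194.

\bibitem{GKLTT}
{\sc Gibbons, G.~W., Kastor, D., London, L.~A.~J., Townsend, P.~K., and Traschen, J.} Supersymmetric self-gravitating solitons. {\em Nuclear Phys. B 416} (1994), 850--880.

\bibitem{GT}
{\sc Gilbarg, D., and Trudinger, N.~S.} {\em Elliptic partial differential equations of second order}, 2nd ed. Springer, 1983.

\bibitem{KW}
{\sc Khuri, M.~A., and Weinstein, G.} Rigidity in the positive mass theorem with charge. {\em J. Math. Phys. 54} (2013), 092501.

\bibitem{Korevaar}
{\sc Korevaar, N.} An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation. {\em Proc. Sympos. Pure Math. 45}, Part 2 (1986), 81--89.

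\bibitem{KL}
{\sc Kunduri, H.~K., and Lucietti, J.} No static bubbling spacetimes in higher dimensional Einstein--Maxwell theory. {\em Classical Quantum Gravity 35} (2018), 054003.

\bibitem{LZ}
{\sc Lemos, J.~P.~S., and Zanchin, V.~T.} Bonnor stars in $d$ spacetime dimensions. {\em Phys. Rev. D 77} (2008), 064003.

\bibitem{LUY}
{\sc Lesourd, M., Unger, R., and Yau, S.-T.} The positive mass theorem with arbitrary ends. {\em J. Differential Geom. 128} (2024).

\bibitem{Raulot}
{\sc Raulot, S.} Positive energy theorems for spin initial data with charge. Preprint, 2025.

\bibitem{SY}
{\sc Schoen, R., and Yau, S.-T.} Proof of the positive mass theorem. II. {\em Comm. Math. Phys. 79} (1981), 231--260.

\bibitem{Witten}
{\sc Witten, E.} A new proof of the positive energy theorem. {\em Comm. Math. Phys. 80} (1981), 381--402.

\end{thebibliography}
}

\end{document}
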